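\documentclass[reqno,12pt,centertags]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bu}{\mathbf u}
\newcommand{\Mc}{\mathscr M_{\mathrm{conn}}}
\newcommand{\Ms}{\mathscr M_{\mathrm{sep}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Localization for Random Point Interactions]
{A Short Proof of Localization for Random Point Interactions}
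\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Damanik, Fillman, Helman, Kesten, and Sukhtaiev showed that the Laplacian on
the line with arbitrary i.i.d.\ point interactions is either unitarily
equivalent to a periodic operator or spectrally and dynamically localized. We
give a short proof of this dichotomy. The only result on random matrix products
that we quote is Furstenberg's theorem. An inequality for two $2\times2$
matrices takes the place of the large deviation theorems, Wegner estimates, and
finite-volume Green functions used in earlier arguments.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Point interactions provide some of the oldest solvable models of quantum
mechanics; their history, from the Kronig--Penney model onward, is told in
\cite{AGHH}. For random $\delta$-interactions on the line with a sufficiently
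regular distribution of couplings, localization goes back to Delyon, Simon, and
Souillard \cite{DSS85}. Damanik, Fillman, Helman, Kesten, and Sukhtaiev
\cite{DFHKS} extended this to all self-adjoint vertex conditions and all
bounded distributions, including Bernoulli distributions. Our purpose is to
give a simpler proof of their main theorem.

A localization proof for singular distributions has two halves. The first
verifies the hypotheses of Furstenberg's theorem. In \cite{DFHKS} this is done
by a six-case computation in Iwasawa coordinates, followed by a criterion from
\cite{BuDaFi2}. The second half passes from growth of transfer matrices at a
fixed energy to decay of all eigenfunctions. This was first achieved by
multiscale analysis \cite{CKM, DSS02}, and later by single-scale arguments
based on large deviation theorems \cite{BuDaFi, GK, JZ, MS}. The route taken in
\cite{DFHKS}, after \cite{BuDaFi, DFS}, also requires the elimination of double
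resonances, the Avalanche Principle, and semi-uniform bounds on eigenfunctions.
The simplest argument known to us, and the closest to ours, is that of Macera
and Sodin \cite{MS} for lattice operators. It combines a uniform large
deviation theorem, a Wegner-type estimate, formulas for finite-volume Green
functions, and an iterated resolvent expansion.

We need none of these tools. Our main ingredient is the inequality
\begin{equation}\label{key}
\|RL\|\,|v|\le \|L\|\,|Rv|+\|R\|\,|L^{-1}v|,
\qquad L,R\in\SL(2,\R),\quad v\in\C^2 .
\end{equation}
Let $L$ and $R$ be the transfer matrices over two adjacent blocks. By
\eqref{key}, every solution is much smaller at the common endpoint than at one
of the outer endpoints, provided that $\|RL\|$ is much larger than both $\|L\|$
and $\|R\|$. At a fixed energy this proviso is very likely to hold, because $L$
and $R$ are independent and a random product expands any given vector. The rate
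of expansion never enters, which is why large deviations can be avoided. A
single application of \eqref{key} at each of two distant vertices then bounds
the eigenfunction correlator between them. For the first half of the proof, we
replace the case analysis by letting the energy tend to $-\infty$.

Several ideas are borrowed. From \cite[Section~2.3]{MS} we take the passage
from one energy to all energies: if two independent unions of few intervals
meet, then an endpoint of one lies in the other. The definition of the
exceptional energies and the use of an elliptic matrix in Lemma~\ref{l:D} come
from the proof of \cite[Theorem~2.1]{BuDaFi2}. Negative moments of transfer
matrices are used in \cite{CKM, DSS02}, eigenfunction correlators in
\cite{Aiz}, and Lemma~\ref{l:pastur} is Pastur's argument \cite{Pas} (see also
\cite{DDF}). We include proofs of all of these steps.

\subsection{Main result}
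We use the model of \cite{DFHKS}. A vertex condition is a pair of matrices
$(A,B)$ in $\mathscr M:=\Mc\cup\Ms$, where
\begin{align*}
\Mc&:=\big\{(I_2,e^{i\theta}B):\ \theta\in\R,\ B\in\SL(2,\R)\big\},\\
\Ms&:=\left\{\left(\begin{bmatrix}x&y\\0&0\end{bmatrix},
\begin{bmatrix}0&0\\w&z\end{bmatrix}\right):\
(x,y),(w,z)\in\R^2\setminus\{0\}\right\}.
\end{align*}

\begin{hypothesis}\label{hyp1}
Let $0<\ell_-\le\ell_+<\infty$, and let $\widetilde\mu$ be a probability
measure on a bounded set $\mathscr A\subset[\ell_-,\ell_+]\times\mathscr M$.
After discarding a null set, we assume $\mathscr A=\supp\widetilde\mu$. Put
$(\Omega,\mu):=(\mathscr A,\widetilde\mu)^{\Z}$.
\end{hypothesis}

Given $\omega=\{(\ell_j,(A_j,B_j))\}_{j\in\Z}\in\Omega$, define vertices by
$t_0=0$ and $t_j-t_{j-1}=\ell_j$, and let $\Lambda_j:=(t_j,t_{j+1})$. We write
$\bu:=(u,u')^\top$. The operator $H_\omega$ acts in $L^2(\R)$ by
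$u\mapsto-u''$ on those $u\in\bigoplus_jH^2(\Lambda_j)$ that satisfy
\begin{equation}\label{vertex}
A_j\bu(t_j^+)=B_j\bu(t_j^-),\qquad j\in\Z .
\end{equation}
It is self-adjoint; see \cite{ADK} and \cite[Section~1.2]{DFHKS}. Below, $X$ is
the position operator, and a set is called discrete if it has no accumulation
point in $\R$.

\begin{theorem}[{\cite[Theorem~1.2]{DFHKS}}]\label{t:main}
Assume Hypothesis~\ref{hyp1}.

{\rm(i)} Suppose that $\supp\widetilde\mu$ contains points $(\ell,(A,B))$ and
$(\ell',(A',B'))$ for which at least one of the following is true:
\begin{itemize}
\item[(a)] $A=A'=I_2$, $\ell\ne\ell'$, and
$B\notin\{e^{i\theta}I_2:\theta\in\R\}$;
\item[(b)] $A=A'=I_2$ and $B\notin\{e^{i\theta}B':\theta\in\R\}$;
\item[(c)] $(A,B)\in\Ms$.
\end{itemize}
Then there are a discrete set $\mathfrak D\subset\R$ and a set
$\Omega^*\subset\Omega$ of full measure with the following properties. For
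$\omega\in\Omega^*$, the operator $H_\omega$ has an orthonormal basis of
exponentially decaying eigenfunctions. For each compact interval
$I\subset\R\setminus\mathfrak D$ there is $\gamma>0$ such that
\begin{equation}\label{DL}
\sup_{t\in\R}\big\|e^{\gamma|X|}\chi_I(H_\omega)e^{-itH_\omega}\chi_{\cK}\big\|
<\infty
\end{equation}
for all $\omega\in\Omega^*$ and all compact $\cK\subset\R$. In particular,
\eqref{DL} holds with $|X|^p$ in place of $e^{\gamma|X|}$, for every $p>0$.

{\rm(ii)} If there are no such points, then the spectrum of $H_\omega$ is
purely absolutely continuous for every $\omega\in\Omega$.
\end{theorem}

\begin{remark}
(1) In \cite{DFHKS} the bound \eqref{DL} is stated with the weights $|X|^p$.
Two conventions that we have spelled out are implicit there. The rows in $\Ms$
must be nonzero for self-adjointness, and $\mathscr A=\supp\widetilde\mu$ is
needed for the word ``every'' in (ii).

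(2) The finer tools of \cite[Theorem~3.1]{DFHKS} and \cite{MS} also relate the
rate of decay to the Lyapunov exponent. That refinement is not part of
Theorem~\ref{t:main}, and our argument does not give it.
\end{remark}

For example, $\delta$-interactions and $\delta'$-interactions on $\Z$ correspond
to $B_j=\left[\begin{smallmatrix}1&0\\\alpha_j&1\end{smallmatrix}\right]$ and
$B_j=\left[\begin{smallmatrix}1&\alpha_j\\0&1\end{smallmatrix}\right]$. Both
fall under (b) whenever the $\alpha_j$ are bounded, i.i.d., and not almost
surely constant.

\section{Ergodic Setup and Growth of Transfer Matrices}\label{s:2}

This section treats real connecting conditions. The general case is reduced to
this one at the start of Section~\ref{s:3}.

\begin{hypothesis}\label{hyp2}
We have $A_j=I_2$ for all $j$, and the pairs $(\ell_j,B_j)$ are i.i.d.\ with
values in a compact subset of $[\ell_-,\ell_+]\times\SL(2,\R)$. The support of
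their law contains points $(\ell,B)$ and $(\ell',B')$ such that
\begin{equation}\label{nontriv}
B\ne\pm B',\qquad\text{or}\qquad \ell\ne\ell'\ \text{ and }\ B\ne\pm I_2 .
\end{equation}
\end{hypothesis}

\subsection{Ergodic setup}
We write $\bbP$ and $\bbE$ for probability and expectation. Vectors carry the
Euclidean norm $|\cdot|$, and $2\times2$ matrices carry the
\emph{Hilbert--Schmidt} norm $\|\cdot\|$. Thus $\|M^{-1}\|=\|M\|\ge1$ for
$M\in\SL(2,\R)$. The letter $C$ denotes constants that may change from line to
line and depend only on the law and on the energy interval under consideration.
Put
\[
T^E_x:=\begin{bmatrix}\cos(x\sqrt E)&\sin(x\sqrt E)/\sqrt E\\
-\sqrt E\sin(x\sqrt E)&\cos(x\sqrt E)\end{bmatrix},\qquad
M_j^E:=B_jT^E_{\ell_j},\qquad
J:=\begin{bmatrix}0&-1\\1&0\end{bmatrix}.
\]
The matrices $M_j^E$ are entire in $E$ and lie in $\SL(2,\R)$ for real $E$.
Solutions of $-u''=Eu$ subject to \eqref{vertex} correspond to solutions of
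\begin{equation}\label{rec}
\Psi_j=M_j^E\Psi_{j-1},\qquad j\in\Z,
\end{equation}
through $\bu(x)=T^E_{x-t_j}\Psi_j$ for $x\in\Lambda_j$. We also have the Sobolev
inequality
\begin{equation}\label{sob}
\sup_{x\in\Lambda_j}|\bu(x)|\le
C\big(\|u\|_{L^2(\Lambda_j)}+\|u''\|_{L^2(\Lambda_j)}\big),
\qquad u\in H^2(\Lambda_j).
\end{equation}
Hence eigenfunctions of $H_\omega$ correspond to nonzero $\ell^2$ solutions of
\eqref{rec}, and $u$ decays exponentially if $\Psi$ does.

\begin{lemma}\label{l:pastur}
All eigenvalues of $H_\omega$ are simple. A fixed $E\in\R$ is almost surely not
an eigenvalue.
\end{lemma}

\begin{proof}
For two $\ell^2$ solutions of \eqref{rec}, $\det(\Psi_j,\widetilde\Psi_j)$ is
independent of $j$ and tends to zero. So the solutions are proportional.

Fix $E$. Let $q_j:=|\Psi_j|^2$ if \eqref{rec} has a solution $\Psi$ of
$\ell^2$ norm one, and $q_j:=0$ otherwise. This is measurable, since
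$1/q_j=\lim_{N}\min\sum_{|k|\le N}|\Psi_k|^2$, with the minimum taken over all
solutions satisfying $|\Psi_j|=1$. By stationarity, $\bbE q_j$ does not depend
on $j$. Since $\sum_jq_j\le1$, it must be zero.
\end{proof}

\subsection{Growth of transfer matrices}
We quote Furstenberg's theorem in the following form; see
\cite[Theorems~8.5 and~8.6]{F63} or \cite[Part~A, Chapter~II]{BL}.

\begin{theorem}[Furstenberg]\label{t:F}
Let $Y_1,Y_2,\dots$ be bounded i.i.d.\ matrices in $\SL(2,\R)$. Suppose that the
closed group generated by the support of their law is not compact and leaves no
finite nonempty set of lines in $\R^2$ invariant. Then, for each
$v\in\R^2\setminus\{0\}$, the sequence $\frac1m\log|Y_m\cdots Y_1v|$ converges
almost surely to a positive constant.
\end{theorem}

The goal of this subsection is the following estimate. In it, $W_m^E$ stands for
either of the products $M_m^E\cdots M_1^E$ and
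$(M_m^E)^{-1}\cdots(M_1^E)^{-1}$.

\begin{theorem}\label{t:growth}
Assume Hypothesis~\ref{hyp2}. There is a discrete set $\mathfrak D\subset\R$ such
that each compact interval $I\subset\R\setminus\mathfrak D$ admits constants
$s\in(0,1]$ and $C,c>0$ with
\[
\bbE\,|W^E_mv|^{-s}\le Ce^{-cm}
\]
for all $E\in I$, all $m\ge0$, and all unit vectors $v\in\R^2$.
\end{theorem}

The set $\mathfrak D$ is supplied by the next lemma. Let $M:=BT^E_\ell$ and
$M':=B'T^E_{\ell'}$ be the transfer matrices of the two points in
\eqref{nontriv}.

\begin{lemma}\label{l:D}
The entire function $D(E):=\tr M\cdot\tr M'\cdot\det[M,M']$ does not vanish
identically.
\end{lemma}

\begin{proof}
For $E=-\kappa^2$ with $\kappa>0$, we have
\[
T^E_x=e^{\kappa x}P+e^{-\kappa x}(I_2-P),\qquad
P:=\frac12\begin{bmatrix}1&1/\kappa\\\kappa&1\end{bmatrix}.
\]
Here $P$ is a rank-one projection whose range is spanned by
$p:=(1,\kappa)^\top$. As $\kappa\to\infty$, the matrices $e^{-\kappa\ell}M$ and
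$e^{-\kappa\ell'}M'$ equal $BP$ and $B'P$ up to exponentially small errors. The
Laurent polynomial
\[
\tau:=\tr(BP)=\tfrac12\big(B_{12}\kappa+B_{11}+B_{22}+B_{21}\kappa^{-1}\big)
\]
is not zero, since otherwise $\det B=-B_{11}^2\le0$. The same applies to
$\tau':=\tr(B'P)$. Therefore $\tr M\not\equiv0$ and $\tr M'\not\equiv0$.

Suppose that $\det[M,M']\equiv0$. We first show that $[M,M']\equiv0$. At
$E=(\pi/\ell)^2$ and $E=(2\pi/\ell)^2$, the trace of $M$ equals $-\tr B$ and
$\tr B$, so it has a real zero. For real $E$ near this zero, a real change of
basis turns $M$ into a rotation $I_2\cos\theta+J\sin\theta$. In that basis
$[M,M']=\sin\theta\,[J,M']$ is real, symmetric, and traceless. Such a matrix has
determinant zero only if it is zero. So $[M,M']$ vanishes on an interval, and
hence everywhere.

It follows that $[BP,B'P]$ is exponentially small as $\kappa\to\infty$. Its
entries are Laurent polynomials, so it is zero. Since $PBp=\tau p$ and
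$PB'p=\tau'p$, applying it to $p$ gives
\[
\tau'Bp=\tau B'p .
\]
Thus $(1,\kappa)^\top$ is an eigenvector of $B^{-1}B'$ for all large $\kappa$,
which forces $B'=\pm B$. By \eqref{nontriv}, we then have $\ell\neq\ell'$ and
$B\ne\pm I_2$. Now $M^{-1}M'=\pm T^E_{\ell'-\ell}$ commutes with $M$, and
therefore with $B=MT^E_{-\ell}$. It has distinct eigenvalues, and $p$ is one of
its eigenvectors. So $p$ is an eigenvector of $B$ for every $\kappa>0$. This
gives $B=\pm I_2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:growth}]
Let $\mathfrak D$ be the set of real zeros of $D$, and let
$E\in\R\setminus\mathfrak D$. The supports of the laws of $M_1^E$ and
$(M_1^E)^{-1}$ generate the same closed group $G$, and $M,M'\in G$. By
Cayley--Hamilton,
\[
[M^2,(M')^2]=\tr M\cdot\tr M'\cdot[M,M'],
\]
and this matrix is invertible. So $M^2$ and $(M')^2$ do not commute and have no
common eigenvector. The first property shows that $G$ is not compact, because
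compact subgroups of $\SL(2,\R)$ are conjugate into $\mathrm{SO}(2)$. The second
shows that no set of one or two lines is invariant. A larger finite invariant
set would make $G$ finite, since only $\pm I_2$ fix three lines. Hence
Theorem~\ref{t:F} applies to both products $W_m^E$.

By bounded convergence, for each $E\in I$ and each unit vector $v$ there is
$k\ge1$ such that $\xi:=\log|W_k^Ev|$ satisfies $\bbE\,\xi>1$. For fixed $k$ this
condition is open in $(E,v)$. By compactness we can therefore always choose
$k\le N$, with a single $N$ for both products. Then $|\xi|\le b$ for a constant
$b\ge1$. Set $s:=1/(2b^2)$. Since $e^{-x}\le1-x+x^2$ for $|x|\le1$,
\[
\bbE\,|W_k^Ev|^{-s}=\bbE\,e^{-s\xi}\le1-s+s^2b^2=1-s/2 .
\]
Let $a_m:=\sup_{E,v}\bbE\,|W^E_mv|^{-s}$. For $m\geq N$ and given $(E,v)$,
condition on the first $k=k(E,v)$ factors. The remaining ones form an
independent copy of $W_{m-k}^E$, so
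\[
a_m\le(1-s/2)\max_{1\le k\le N}a_{m-k}.
\]
By induction, $a_m\le C(1-s/2)^{\lfloor m/N\rfloor}$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:3}

We begin with the separating case, the phases, and part (ii).

\smallskip
\emph{Separating conditions.} The set $\Ms$ is open in $\mathscr M$, so in case
(c) a separating condition has positive probability. Almost surely, such
conditions then occur at infinitely many vertices on each side of the origin.
They split $H_\omega$ into a direct sum of operators on bounded intervals, each
with compact resolvent. This gives a basis of compactly supported
eigenfunctions. A compact set $\cK$ meets only finitely many of the intervals,
and every function of $H_\omega$ leaves $L^2$ of their union invariant. So
\eqref{DL} holds with $\mathfrak D=\emptyset$. From now on we assume that
$\supp\widetilde\mu$ contains only connecting conditions.

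\smallskip
\emph{Phases.} Let $\varphi$ be constant on each $\Lambda_j$, with a jump
$\theta_j$ at $t_j$. Conjugation by $e^{i\varphi}$ replaces $B_j$ by
$e^{-i\theta_j}B_j$ and does not affect any assertion of the theorem. Choosing
the unique $\theta_j\in[0,\pi)$ that makes this matrix real, we obtain i.i.d.\
matrices in $\SL(2,\R)$. If $(\ell,(I_2,e^{i\theta}B))\in\supp\widetilde\mu$
with $B\in\SL(2,\R)$, then the new support contains $(\ell,B)$ or $(\ell,-B)$.
Thus each of (a) and (b) leads to Hypothesis~\ref{hyp2}.

\smallskip
\emph{Proof of part {\rm(ii)}.} Since (b) fails, the phases can be chosen so
that all $B_j$ equal one matrix $B\in\SL(2,\R)$. Since (a) fails, either we may
take $B=I_2$, or all $\ell_j$ equal one number $\ell$. In the first case
$H_\omega$ is the free Laplacian. In the second, the Floquet transform
\cite[Section~XIII.16]{RS} identifies $H_\omega$ with the direct integral over
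$\theta\in[0,2\pi)$ of the operators $H(\theta)=-d^2/dx^2$ on $(0,\ell)$ with
boundary condition $B\bu(\ell^-)=e^{i\theta}\bu(0^+)$. These have compact
resolvent, and their eigenvalues satisfy $h(E):=\tr(BT^E_\ell)=2\cos\theta$. If
$S\subset\R$ is a Borel set of Lebesgue measure zero, then $h(S)$ has measure
zero, because $h$ is smooth. Hence $\chi_S(H(\theta))=0$ for almost every
$\theta$, and $\chi_S(H_\omega)=0$. \qed

\smallskip
It remains to prove part (i) under Hypothesis~\ref{hyp2}. We do this one energy
interval at a time.

\begin{theorem}\label{t:loc}
Assume Hypothesis~\ref{hyp2}, and let $I=[a,b]\subset\R\setminus\mathfrak D$ with
$a<b$. There is $\gamma>0$ such that, almost surely,
\begin{enumerate}
\item[(i)] $\ran\chi_I(H_\omega)$ has an orthonormal basis of exponentially
decaying eigenfunctions;
\item[(ii)] for every compact $\cK\subset\R$,
\[
\sup_{|f|\le1}\big\|e^{\gamma|X|}f(H_\omega)\chi_I(H_\omega)\chi_\cK\big\|<\infty,
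\]
where the supremum is over Borel functions.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $s$ and $c$ from Theorem~\ref{t:growth}. Fix a length $m\ge1$ and put
$\delta:=e^{-cm/2}$. For $n\in\Z$ and $E\in I$, define
\[
L_n:=M^E_n\cdots M^E_{n-m+1},\qquad R_n:=M^E_{n+m}\cdots M^E_{n+1},
\]
\[
g_n(E):=\frac{\big(\|L_n\|^2+\|R_n\|^2\big)^{1/2}}{\|R_nL_n\|}.
\]
The function $g_n$ depends only on the $(\ell_j,B_j)$ with $n-m<j\le n+m$.

\begin{step}\label{st1}
Every solution of \eqref{rec} with $E\in I$ satisfies
\[
|\Psi_n|\le g_n(E)\big(|\Psi_{n-m}|+|\Psi_{n+m}|\big).
\]
\end{step}

\begin{proof}
This follows from \eqref{key} with $v=\Psi_n$, because $L_n^{-1}\Psi_n=\Psi_{n-m}$
and $R_n\Psi_n=\Psi_{n+m}$. To prove \eqref{key}, let $|v|=1$ and $w:=J\bar v$.
Then $v,w$ is an orthonormal basis of $\C^2$, so
\[
RL=(Rv)(v^*L)+(Rw)(w^*L).
\]
Since $L^\top J=JL^{-1}$, we have $|w^*L|=|L^\top Jv|=|L^{-1}v|$. The two terms
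on the right therefore have norms at most $|Rv|\,\|L\|$ and
$\|R\|\,|L^{-1}v|$.
\end{proof}

\begin{step}\label{st2}
For each $E\in I$, we have $\bbP\{g_n(E)\ge\delta/2\}\le C\delta$.
\end{step}

\begin{proof}
We drop the index $n$. Let $z$ be a column of $L$ of maximal length, the first
one in case of a tie, and let $v:=z/|z|$. Then
\[
\|RL\|\ge|Rz|\ge\tfrac12\|L\|\,|Rv|.
\]
The vector $v$ is independent of $R$, so Theorem~\ref{t:growth} gives
$\bbE\,(\|L\|/\|RL\|)^s\le Ce^{-cm}$. We also have $\|RL\|=\|L^{-1}R^{-1}\|$ and
$\|R\|=\|R^{-1}\|$. The same argument, with the inverse product $L^{-1}$ acting
on a column of $R^{-1}$, therefore gives
$\bbE\,(\|R\|/\|RL\|)^s\le Ce^{-cm}$. Hence $\bbE\,g(E)^s\le C\delta^2$, and
Markov's inequality bounds the probability by $C\delta^{2-s}\le C\delta$.
\end{proof}

\begin{step}\label{st3}
If $|n|\ge2m$, then
\begin{equation}\label{bad}
\bbP\big\{g_0(E)\ge\delta\text{ and }g_n(E)\ge\delta\text{ for some }E\in I\big\}
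\le Cm\delta .
\end{equation}
\end{step}

\begin{proof}
For $k\in\{0,n\}$, the inequality $g_k(E)\ge\delta$ is equivalent to
$F_k(E)\ge0$, where
\[
F_k(E):=\|L_k\|^2+\|R_k\|^2-\delta^2\|R_kL_k\|^2 .
\]
For real $E$, each squared norm is the sum of the squares of the entries. So
$F_k$ extends to an entire function, and $|F_k|\le e^{Cm}$ on the disk
$|E-a|\le2(b-a)$. Call $k$ \emph{regular} if $g_k(a)<\delta/2$. In that case
\[
F_k(a)\le-3\big(\|L_k\|^2+\|R_k\|^2\big)\le-1,
\]
and Jensen's formula shows that $F_k$ has at most $Cm$ zeros in $I$. By
Step~\ref{st2}, both $0$ and $n$ are regular outside an event of probability
$C\delta$.

Suppose that both are regular and that the event in \eqref{bad} occurs. Let $E$
be the smallest point of $I$ at which $F_0\ge0$ and $F_n\ge0$. Then $E>a$, so
$F_0(E)=0$ or $F_n(E)=0$ by minimality. Thus either $g_n\ge\delta$ at a zero of
$F_0$ in $I$, or $g_0\ge\delta$ at a zero of $F_n$ in $I$.

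To estimate the first alternative, condition on the variables with $-m<j\le m$,
and assume that $0$ is regular. The zeros of $F_0$ in $I$ are then at most $Cm$
fixed energies, while $g_n$ is independent of the conditioning. By
Step~\ref{st2}, the conditional probability is at most $Cm\delta$. The second
alternative is symmetric.
\end{proof}

The next step is a deterministic eigenfunction expansion of a standard kind. Fix
$\omega$, and write $H:=H_\omega$ and $\cH:=\ran\chi_I(H)$. The spectral theorem
provides a unitary map $u\mapsto\hat u$ from $\cH$ onto a space $L^2(Y,\nu)$,
with $\nu$ $\sigma$-finite, that turns $H$ into multiplication by a function
$\lambda:Y\to I$.

\begin{step}\label{st4}
There are functions $\Phi_j:Y\to\C^2$, $j\in\Z$, with
$\int|\Phi_j|^2\,d\nu\le C$ and the following properties. For almost every $y$,
the sequence $(\Phi_j(y))_j$ is a nonzero solution of \eqref{rec} with
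$E=\lambda(y)$. For every Borel function $f$ with $|f|\le1$,
\begin{equation}\label{corr}
\big\|\chi_{\Lambda_j}f(H)\chi_I(H)\chi_{\Lambda_k}\big\|
\le C\int|\Phi_j|\,|\Phi_k|\,d\nu .
\end{equation}
\end{step}

\begin{proof}
Since $H$ is bounded on $\cH$, \eqref{sob} gives $|\bu(t_j^+)|\le C\|u\|$ for
$u\in\cH$. By the Riesz representation theorem, there is $\Phi_j$ with
$\int|\Phi_j|^2\,d\nu\le C$ and
\[
\bu(t_j^+)=\int\Phi_j\,\hat u\,d\nu,\qquad u\in\cH .
\]
On $\Lambda_j$ we have $u^{(2r)}=(-H)^ru$, and this function is again in $\cH$.
By \eqref{sob}, the derivatives of $u$ grow at most exponentially with their
order. So $u$ is the sum of its Taylor series at $t_j^+$, whose coefficients are
determined by $\bu^{(2r)}(t_j^+)=\int(-\lambda)^r\Phi_j\,\hat u\,d\nu$. Summing
the series, we obtain
\begin{equation}\label{exp}
\bu(x)=\int T^{\lambda(y)}_{x-t_j}\Phi_j(y)\,\hat u(y)\,d\nu(y),
\qquad x\in\Lambda_j,\quad u\in\cH .
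\end{equation}
Let $x\uparrow t_{j+1}$ and apply \eqref{vertex}. Since $\hat u$ is arbitrary,
$\Phi_{j+1}=M_{j+1}^{\lambda}\Phi_j$ almost everywhere. If $\hat u$ is supported
where all $\Phi_j$ vanish, then $u=0$ by \eqref{exp}. So that set is null.

Finally, \eqref{exp} implies
\begin{equation}\label{ptw}
|u(x)|\le C\int|\Phi_j|\,|\hat u|\,d\nu,\qquad x\in\Lambda_j,\quad u\in\cH .
\end{equation}
Let $w\in L^2(\Lambda_k)$ be a unit vector, and let $w_I:=\chi_I(H)w$. By
\eqref{ptw},
\[
|\langle w_I,u\rangle|=|\langle w,u\rangle|\le C\int|\Phi_k|\,|\hat u|\,d\nu
\]
for all $u\in\cH$. Hence $|\widehat{w_I}|\le C|\Phi_k|$ almost everywhere. Now
\eqref{ptw} with $u=f(H)w_I$ gives \eqref{corr}.
\end{proof}

\begin{step}\label{st5}
Let $Q_n:=\int|\Phi_0|\,|\Phi_n|\,d\nu$. Almost surely,
$\sum_{n\in\Z}e^{c|n|/8}Q_n<\infty$.
\end{step}

\begin{proof}
For $|n|\ge2$, take $m=\lfloor|n|/2\rfloor$. The bounds in \eqref{bad} are
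summable in $n$. By Borel--Cantelli, almost surely the following holds for all
large $|n|$: every $E\in I$ satisfies $g_0(E)<\delta$ or $g_n(E)<\delta$.
Step~\ref{st1} then yields, almost everywhere on $Y$,
\[
|\Phi_0|\,|\Phi_n|\le\delta\big(|\Phi_{-m}|+|\Phi_m|\big)|\Phi_n|
+\delta\,|\Phi_0|\big(|\Phi_{n-m}|+|\Phi_{n+m}|\big).
\]
By Cauchy--Schwarz, $Q_n\le C\delta\le Ce^{-c|n|/4}$ for these $n$, and
$Q_n\le C$ for all $n$.
\end{proof}

Fix $\omega$ for which the sum in Step~\ref{st5} is finite.

\smallskip
\emph{Proof of {\rm(i)}.} For almost every $y$, we have $\Phi_0(y)\ne0$ and, by
Tonelli's theorem,
\[
|\Phi_0(y)|\sum_{n}e^{c|n|/8}|\Phi_n(y)|<\infty .
\]
So $\lambda(y)$ belongs to the set $S$ of eigenvalues in $I$ that have an
exponentially decaying eigenfunction. This set is countable, and we have just
shown that $\chi_{I\setminus S}(H)=0$. Since eigenvalues are simple, these
eigenfunctions span $\cH$.

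\smallskip
\emph{Proof of {\rm(ii)}.} Let $\gamma:=c/(8\ell_+)$, so that
$e^{\gamma|x|}\le Ce^{c|n|/8}$ on $\Lambda_n$. By \eqref{rec}, we have
$|\Phi_k|\le C^{|k|}|\Phi_0|$. Summing \eqref{corr} over the first index gives
\[
\big\|e^{\gamma|X|}f(H)\chi_I(H)\chi_{\Lambda_k}\big\|
\le C^{|k|+1}\sum_{n}e^{c|n|/8}Q_n<\infty,
\]
uniformly in $f$. A compact set meets only finitely many $\Lambda_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}\,{\rm(i)} under Hypothesis~\ref{hyp2}]
Every compact interval $I\subset\R\setminus\mathfrak D$ lies in a nondegenerate
compact interval $I'\subset\R\setminus\mathfrak D$ with rational endpoints. Let
$\Omega^*$ be a set of full measure on which Theorem~\ref{t:loc} holds for all
such $I'$ and no point of $\mathfrak D$ is an eigenvalue. It exists by
Lemma~\ref{l:pastur}, since $\mathfrak D$ is countable. For $\omega\in\Omega^*$ we
have $\chi_{\mathfrak D}(H_\omega)=0$, so Theorem~\ref{t:loc}\,(i) provides a
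basis of $L^2(\R)$ consisting of exponentially decaying eigenfunctions. To
obtain \eqref{DL}, apply Theorem~\ref{t:loc}\,(ii) on $I'$ with
$f(E)=\chi_I(E)e^{-itE}$.
\end{proof}

\end{document}
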